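\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}[thm]{{\sc Lemma}}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\hh{\mathfrak{h}}
\newcommand\Err{\mathcal{E}}
\newcommand\curl{\operatorname{curl}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Real{\operatorname{Re}}

\title[Edge spectrum for rough boundaries]{Absolutely continuous edge spectrum for Landau Hamiltonians with rough boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the Landau Hamiltonian on an unbounded plane region, with Dirichlet boundary condition. We show that on the region above any Lipschitz graph the whole spectrum of $H$ is purely absolutely continuous, for every field strength. If the region is altered in an arbitrary way within a bounded distance of the graph, the spectrum remains purely absolutely continuous near the lowest Landau level. For chord-arc edges which are locally Lipschitz graphs, we prove pure absolute continuity between Landau levels at strong field, allowing small electric, magnetic and geometric disorder. Each proof is a lower bound for the current along the edge. One bound comes from a Rellich-type estimate in finite differences, which needs no regularity of the boundary. The other comes from an identity with a harmonic weight.
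\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega \subset \RR^2$ be open, let $A$ be a real $C^1$ vector potential on $\RR^2$, and let $V$ be a bounded real function. We write $\pi = -i\nabla - A$, and let
$$
H = \pi^2 + V
$$
act on $L^2(\Omega)$ with Dirichlet boundary condition. When $V = 0$ and $\curl A$ is a constant $B > 0$, we call $H$ the Landau Hamiltonian of $\Omega$. On the whole plane its spectrum consists of the Landau levels $B, 3B, 5B, \dots$. An unbounded edge creates new spectrum between these levels. According to Halperin's account of the quantum Hall effect \cite{Ha}, the corresponding states run along the edge in one direction and cannot be localized by imperfections. This leads to the following question: how irregular may the edge be, if we are to have
\begin{equation}
\mathbf{1}_I(H) \, L^2(\Omega) \subset \mathcal{H}_{\mathrm{ac}}(H)
\label{question}\end{equation}
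for an interval $I$ of energies between Landau levels? When \eqref{question} holds, we say that $H$ is purely absolutely continuous in $I$.

For a straight edge and weak disorder, results of this kind were proved by Macris, Martin and Pul\'e \cite{MMP}, who used a soft wall, and by De Bi\`evre and Pul\'e \cite{DP}. Fr\"ohlich, Graf and Walcher \cite{FGW} also treated smooth curved edges satisfying a global geometric condition, for large $B$; see also Hislop and Soccorsi \cite{HS}. Index theory reaches less regular geometries, but gives weaker conclusions. It shows that the gaps are filled with spectrum (Ludewig and Thiang \cite{LT}, Drouot and Zhu \cite{DZ}) and, for lattice models on a half-plane, that some of this spectrum is absolutely continuous (Bols and Werner \cite{BW}). It does not exclude singular spectrum at the same energies. To our knowledge, \eqref{question} has been open even for the Landau Hamiltonian above a general Lipschitz graph.

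We settle this case, and also treat edges with no regularity at all. Three simple examples show what can be expected.

\

{\it Example 1 --- the half-plane.} Let $\Omega = \{ x_2 > 0 \}$ and $A = (-Bx_2, 0)$. The Fourier transform in $x_1$ reduces the Landau Hamiltonian to the operators $-\pa_2^2 + (\xi + Bx_2)^2$ on the half-line. The $n$th eigenvalue is an analytic function of $\xi$ which increases strictly from $(2n-1)B$ to infinity. So the spectrum is $[B, \infty)$, and it is purely absolutely continuous.

\

{\it Example 2 --- the exterior of a disc.} Here we can separate variables in polar coordinates. Each radial operator has compact resolvent, so the spectrum is pure point. Thus it matters that the edge goes to infinity.

\

{\it Example 3 --- a half-plane with a pocket.} Let $\Omega$ be the union of $\{ x_2 > h \}$ and a disc inside the strip $\{ 0 < x_2 < h \}$. Every eigenvalue of the disc is an eigenvalue of $\Omega$. As the radius runs from $0$ to $\infty$, the lowest of these runs continuously from $\infty$ to $B$. So an imperfection of bounded depth can destroy \eqref{question} at any given energy above $B$.

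\

The pocket must be large if its eigenvalue is to be close to $B$, and a very small pocket has no eigenvalues in a given gap. Our theorems show that these two features persist for all imperfections.

\begin{thm}\label{graph}
Let $g : \RR \to \RR$ be Lipschitz with constant $L$, let $B > 0$, and let $H$ be the Landau Hamiltonian of $\Omega$.

{\rm (i)} If $\Omega = \{ x_2 > g(x_1) \}$, then the spectrum of $H$ is $[B, \infty)$ and is purely absolutely continuous.

{\rm (ii)} Let $h > 0$, and let $\Omega$ be any open set with
$$
\{ x_2 > g(x_1) + h \} \subset \Omega \subset \{ x_2 > g(x_1) \}.
$$
There is $\tau_0 > 0$, depending only on $L$ and $Bh^2$, such that $[B, (1+\tau_0)B)$ lies in the spectrum of $H$, and $H$ is purely absolutely continuous there.
\end{thm}

The second theorem allows disorder, and edges which are not graphs. Let $K \geq 1$ and $0 < r \leq \infty$. We call a unit speed Lipschitz curve $\gamma : \RR \to \RR^2$ a {\it $(K,r)$-edge} if
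\begin{itemize}
\item[(a)] $|\gamma(s) - \gamma(s')| \geq |s - s'|/K$ for all $s, s'$;
\item[(b)] for each $s_0$ there is a unit vector $e$ such that $\gamma'(s) \cdot e \geq 1/K$ for almost every $s$ with $|s - s_0| < r$.
\end{itemize}
The first condition is the chord-arc condition, and the second says that arcs of length $2r$ are Lipschitz graphs. We write $\Gamma$ for the image of $\gamma$, and $\Omega_\gamma$ for the component of $\RR^2 \setminus \Gamma$ on its left.

\begin{thm}\label{edge}
Let $n \geq 1$, let $I \subset (2n-1, 2n+1)$ be a compact interval, and let $K \geq 1$. There is $\ep > 0$, depending only on $I$ and $K$, with the following property. Let $\gamma$ be a $(K,r)$-edge, let $B > 0$ satisfy $B^{1/2} r \geq 1/\ep$, and let $\Omega$ be any open set which differs from $\Omega_\gamma$ only at distance less than $\ep B^{-1/2}$ from $\Gamma$. Suppose that
$$
\| \curl A - B \|_\infty + \| V \|_\infty \leq \ep B.
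$$
Then $BI$ lies in the spectrum of $H$, and $H$ is purely absolutely continuous there.
\end{thm}

For a Lipschitz graph we may take $r = \infty$, and then there is no restriction on $B$. By Example 3, the dependence of $\tau_0$ on $Bh^2$ cannot be removed from Theorem~\ref{graph}, nor can the bound on the depth of the roughness be removed from Theorem~\ref{edge}.

We use Mourre's positive commutator method \cite{Mo}. The idea of pairing a coordinate $q$ along the edge with the vector field $(-\pa_2 q, \pa_1 q)$ across it is due to \cite{FGW}. On a smooth domain, the commutator with such a transversal vector field is a weighted integral of $|\pa_\nu u|^2$ over the boundary; this is Rellich's identity \cite{Re}, in the form used by Hassell and Tao \cite[Section 2]{HT}. Our boundaries have neither a normal nor a surface measure. In Section~\ref{sec:Rellich} we therefore replace the commutator by a single small displacement, in the spirit of the difference quotients of Savar\'e \cite{Sa}. This leads, in Section~\ref{sec:edges}, to Theorem~\ref{graph}(i) and Theorem~\ref{edge}. Deep roughness needs a different argument, which is given in Section~\ref{sec:lowest}.

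\section{Currents and absolute continuity}\label{sec:currents}
By scaling, we take $B = 1$ from now on. We write $\| \cdot \|$ for the $L^2$ norm, $\| u \|_1^2 = \| \pi u \|^2 + \| u \|^2$, and $D(x, \rho)$ for an open disc. The form domain $\hh(\Omega)$ of $H$ is the closure of $C_c^\infty(\Omega)$ in $\| \cdot \|_1$. We regard its elements as functions on $\RR^2$, so that $u$ and $\pi u$ vanish almost everywhere outside $\Omega$.

Call a real function $q \in C^2(\RR^2)$ {\it admissible} if its first and second derivatives are bounded, and define the current
$$
J_q(u) = 2 \Real \int (\nabla q \cdot \pi u) \, \overline{u} \, dx.
$$
By an {\it $E$-sequence} we mean a sequence $u_k \in \Dom H$ with $\| u_k \| = 1$ and $\| (H-E) u_k \| \to 0$.

\begin{lem}\label{mourre}
Let $\Lambda$ be an open interval. Suppose that for each $E \in \Lambda$ there are an admissible $q$ and $c > 0$ such that $\liminf J_q(u_k) \geq c$ for every $E$-sequence. Then $H$ is purely absolutely continuous in $\Lambda$. Moreover, $\Lambda$ is either contained in the spectrum or disjoint from it.
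\end{lem}

\begin{proof}
Fix $E$ and the corresponding $q$. Multiplication by $e^{itq}$ preserves $\Dom H$, and
\begin{equation}
e^{-itq} H e^{itq} = H + t \, (2 \nabla q \cdot \pi - i \Delta q) + t^2 |\nabla q|^2.
\label{conj}\end{equation}
The coefficient of $t$ is $i[H,q]$. It is bounded relative to $H$, and its quadratic form is $J_q$. Hence $e^{-itq} (H-i)^{-1} e^{itq}$ is a smooth function of $t$ in operator norm. Under this condition, Mourre's theorem (\cite{Mo}; see also \cite[Chapter 7]{ABG}) states that $H$ is purely absolutely continuous in any bounded open interval $\Lambda'$ for which
$$
\mathbf{1}_{\Lambda'}(H) \, i[H,q] \, \mathbf{1}_{\Lambda'}(H) \geq c' \, \mathbf{1}_{\Lambda'}(H), \quad c' > 0.
$$
This inequality holds with $c' = c/2$ on some interval around $E$, since otherwise we could find an $E$-sequence violating the hypothesis. This proves the first statement.

If the second statement fails, then some point $E \in \Lambda$ of the spectrum is an endpoint of an open interval free of spectrum. Let the other endpoint be $E + \eta$, where $\eta \neq 0$. Then $(H-E)^2 - \eta (H-E) \geq 0$. We test this on $e^{itq} u_k$, where $u_k$ is an $E$-sequence and $t$ is small with the sign of $\eta$. Letting $k \to \infty$ and using \eqref{conj}, we get $C t^2 - c |\eta t| \geq 0$. This is false for small $t$.
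\end{proof}

We shall also use the operator $a = \pi_1 + i \pi_2$ on $L^2(\RR^2)$. By cutting off and mollifying, $C_c^\infty$ is a core for the maximal realizations of $a$ and of $a^* = \pi_1 - i\pi_2$. Since $[\pi_1, \pi_2] = i \curl A$, we have
\begin{equation}
a^* a = \pi^2 - \curl A, \qquad a a^* = \pi^2 + \curl A.
\label{ladder}\end{equation}
These relations give the familiar stability of the gaps on the whole plane. Suppose that $\| \curl A - 1 \|_\infty \leq \ep \leq 1/2$. A nonzero point $\lambda$ of the spectrum of $a^* a$ also lies in the spectrum of $a a^* = a^* a + 2 \curl A$. So $\lambda - 2$ is within $2\ep$ of the spectrum of $a^* a$. Repeating this until we reach zero, we find that
\begin{equation}
\operatorname{spec}_{L^2(\RR^2)} (\pi^2) \subset \bigcup_{m \geq 0} \ (2m+1) \, [1-\ep, 1+\ep].
\label{bulk}\end{equation}

\section{A Rellich-type estimate in finite differences}\label{sec:Rellich}
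Let $q$ be admissible, and put $W = (-\pa_2 q, \pa_1 q)$. Throughout this section $0 < \kappa \leq 1$, $0 < \delta \leq 1/2$ and $0 \leq \ep \leq 1/2$, and we assume that
\begin{equation}
|\nabla q| \leq 1, \qquad |\nabla^2 q| \leq \ep, \qquad |\curl A - 1| \leq \ep, \qquad |V| \leq \ep.
\label{small}\end{equation}
Our only assumption on $\Omega$ is that one step along $W$ moves it well inside itself:
\begin{equation}
D\big( x + \delta W(x), \kappa \delta \big) \subset \Omega \quad \text{for all } x \in \Omega.
\label{step}\end{equation}

Let $\Psi_s(x) = x + s W(x)$ for $0 \leq s \leq \delta$, and let $\Psi = \Psi_\delta$. These are $C^1$ diffeomorphisms of the plane, with $D\Psi_s = \mathrm{Id} + O(\ep\delta)$. The role of the boundary will be played by the layer
$$
S = \Omega \setminus \Psi(\Omega).
$$
By \eqref{step}, $S$ contains every point of $\Omega$ at distance less than $\kappa\delta$ from $\RR^2 \setminus \Omega$. There is a trace inequality for this layer. If $\phi \in \hh(\RR^2)$, then the diamagnetic inequality $|\nabla |\phi|| \leq |\pi\phi|$ gives $\| \, |\phi| \circ \Psi - |\phi| \, \| \leq C\delta \| \pi\phi \|$. Therefore
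\begin{equation}
\int_S |\phi|^2 = \int_\Omega \Big( |\phi|^2 - |\phi \circ \Psi|^2 \det D\Psi \Big) \leq C \delta \| \phi \|_1^2.
\label{trace}\end{equation}

\begin{lem}\label{rellich}
Let $E > 0$, and let $u \in \Dom H$ satisfy $\| u \| = 1$ and $\| (H-E)u \| \leq \ep$. Write $b(u, \phi) = \langle \pi u, \pi\phi \rangle - E \langle u, \phi \rangle$. Then
\begin{equation}
\frac{1}{\delta} \int_S |\pi u|^2 \leq J_q(u) + C(\delta + \ep),
\label{upper}\end{equation}
and for every $\phi \in \hh(\RR^2)$,
\begin{equation}
|b(u, \phi)| \leq C \Big( \delta^{-1/2} \| \pi u \|_{L^2(S)} + \delta + \ep \Big) \| \phi \|_1.
\label{lower}\end{equation}
Here $C$ depends only on $\kappa$ and an upper bound for $E$.
\end{lem}

\begin{proof}
The hypotheses give $\| u \|_1 \leq C$ and
\begin{equation}
|b(u, \phi)| \leq 2\ep \| \phi \| \quad \text{for } \phi \in \hh(\Omega).
\label{weak}\end{equation}
We move $u$ inwards by parallel transport. Define $Tu$ by
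$$
(Tu)(\Psi(x)) = e^{i\theta(x)} u(x), \qquad \theta(x) = \int_0^\delta A(\Psi_s(x)) \cdot W(x) \, ds.
$$
Regard $A$ as a one-form. Differentiating in $s$, we find for any unit vector $\xi$ that
$$
(\Psi^* A - A - d\theta)_x(\xi) = \int_0^\delta dA_{\Psi_s(x)} \big( W(x), D\Psi_s(x) \xi \big) \, ds = -\delta \, \nabla q(x) \cdot \xi + O(\ep\delta).
$$
Consequently
$$
D\Psi^{\mathsf T} \, (\pi Tu) \circ \Psi = e^{i\theta} \big( \pi u + \delta (\nabla q) u + O(\ep\delta) u \big).
$$
In particular $T$ is bounded for $\| \cdot \|_1$, so it maps $\hh(\Omega)$ into $\hh(\Psi(\Omega)) \subset \hh(\Omega)$. Changing variables, we obtain
\begin{equation}
b(Tu, Tu) - b(u,u) = \delta J_q(u) + O(\delta^2 + \ep\delta).
\label{first-way}\end{equation}

We now compute the same difference in a second way. Let $z = Tu - u \in \hh(\Omega)$. Integrating the covariant derivative of $u$ along the segment from $x$ to $\Psi(x)$ gives
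$$
|z(\Psi(x))| \leq \int_0^\delta |\pi u| (\Psi_s(x)) \, ds,
$$
so $\| z \| \leq C\delta$. Also $\pi z = -\pi u$ almost everywhere on $S$. By \eqref{weak},
$$
b(Tu, Tu) - b(u,u) = 2 \Real b(u,z) + \| \pi z \|^2 - E \| z \|^2 \geq \int_S |\pi u|^2 - C(\ep\delta + \delta^2).
$$
Together with \eqref{first-way}, this proves \eqref{upper}.

For \eqref{lower}, let $0 \leq \chi \leq 1$ be a function of the distance to $\RR^2 \setminus \Omega$, equal to $1$ up to distance $\kappa\delta/3$ and to $0$ beyond $2\kappa\delta/3$, with $|\nabla\chi| \leq C/\delta$. Then $(1-\chi)\phi \in \hh(\Omega)$, so its contribution is bounded by \eqref{weak}. The integrand of $b(u, \chi\phi)$ vanishes almost everywhere outside $S$. Hence
$$
|b(u, \chi\phi)| \leq \| \pi u \|_{L^2(S)} \Big( \| \pi\phi \| + \frac{C}{\delta} \| \phi \|_{L^2(S)} \Big) + E \| u \|_{L^2(S)} \| \phi \|_{L^2(S)},
$$
and \eqref{lower} follows from \eqref{trace}.
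\end{proof}

Between Landau levels, the extension of $u$ by zero cannot be an approximate eigenfunction on the whole plane. So \eqref{lower} forces some energy into the layer, and \eqref{upper} converts this energy into current.

\begin{lem}\label{current}
Let $I \subset (2n-1, 2n+1)$ be a compact interval. There are $\delta_0, c > 0$, depending only on $I$ and $\kappa$, with the following property. If \eqref{small} and \eqref{step} hold with $\delta, \ep \leq \delta_0$, then $J_q(u) \geq c$ whenever $E \in I$, $\| u \| = 1$ and $\| (H-E)u \| \leq \delta_0$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{rellich} with $\ep = \delta_0$. By \eqref{bulk}, for small $\delta_0$ we can define $\phi = (\pi^2 - E)^{-1} u$ on the whole plane, and $\| \phi \|_1 \leq C$. Since $b(u, \phi) = \| u \|^2 = 1$, inequality \eqref{lower} gives $\delta^{-1} \int_S |\pi u|^2 \geq 2c$ for some $c > 0$ independent of $\delta_0$, once $\delta_0$ is small. After decreasing $\delta_0$ again, \eqref{upper} gives $J_q(u) \geq c$.
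\end{proof}

{\it Remark.} The current $J_q$ is the time derivative of the expectation of $q$ under $e^{-itH}$. So a state in $\Dom q$ whose energy lies within $\delta_0$ of a point of $I$ moves along the edge with mean speed at least $c$, for all time.

\section{Edges which are locally graphs}\label{sec:edges}
To show that the gaps really are filled, we shall pass to limits of domains.

\begin{lem}\label{limit}
Let $H_k$ be the operator with data $(\Omega_k, A_k, V_k)$, where the $A_k$ need only be continuous. Let $H_\infty$ be the Landau Hamiltonian, with vector potential $A$, of the region $\Omega_\infty$ above a Lipschitz graph. Suppose that $A_k \to A$ locally uniformly and $\| V_k \|_\infty \to 0$. Suppose also that each compact set above the graph is eventually contained in $\Omega_k$, and each compact set below it is eventually disjoint from $\Omega_k$. If an open interval $\Lambda$ misses the spectrum of every $H_k$, then it misses the spectrum of $H_\infty$.
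\end{lem}

\begin{proof}
Let $E \in \Lambda$ and $f \in C_c^\infty(\Omega_\infty)$. For large $k$ put $\phi_k = (H_k - E)^{-1} f$. Then $\phi_k$ and $(-i\nabla - A_k)\phi_k$ have $L^2$ norm at most $C \| f \|$. Let $\phi$ be a weak limit of a subsequence. It satisfies $\| \phi \|_1 \leq C \| f \|$ and vanishes below the graph. By translating it upwards, cutting off and mollifying, we see that $\phi \in \hh(\Omega_\infty)$. Also $(H_\infty - E)\phi = f$. Since such $f$ are dense, $E$ is not in the spectrum of $H_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}(i)]
Take $q = x_1$, so that $W = (0,1)$. Then \eqref{small} holds with $\ep = 0$, and \eqref{step} holds for every $\delta$, with $\kappa = (1 + L^2)^{-1/2}$. By Lemmas~\ref{current} and \ref{mourre}, $H$ is purely absolutely continuous in each interval $\Lambda = (2n-1, 2n+1)$. Also $H \geq 1$ by \eqref{ladder}.

Next we show that no Landau level $E$ is an eigenvalue. Suppose that $Hu = Eu$ and $\| u \| = 1$. For a bounded real Lipschitz function $f$, the imaginary part of $\langle \pi u, \pi(fu) \rangle = E \langle u, fu \rangle$ gives $J_f(u) = 0$. Taking for $f$ the truncations of $x_1$, we get $J_q(u) = 0$. Now \eqref{upper} gives $\| \pi u \|_{L^2(S)} \leq C\delta$. Letting $\delta \to 0$ in \eqref{lower}, we find that $\pi^2 u = Eu$ on the whole plane. In a linear gauge $u$ is therefore real analytic. It vanishes below the graph, so it is zero, which is a contradiction.

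It remains to show that each $\Lambda$ lies in the spectrum. Choose Lipschitz functions $g_k$ which vanish on $[-k,k]$ and equal $g$ outside $[-2k, 2k]$, and let $H_k$ be the corresponding Landau Hamiltonians. By Lemma~\ref{limit} and Example 1, the spectrum of some $H_k$ meets $\Lambda$. By Lemma~\ref{mourre} it contains $\Lambda$, so $\Lambda$ lies in the essential spectrum of $H_k$. The essential spectrum is unaffected by a change of the domain in a bounded set, because a weakly null $E$-sequence tends to zero locally, together with its gradient, and can be cut off there. Hence $\Lambda$ lies in the spectrum of $H$.
\end{proof}

For a general $(K,r)$-edge we have to construct $q$. Arc length is not smooth enough, so we add up smooth steps, one for each short arc.

\begin{lem}\label{coordinate}
Let $\gamma$ be a $(K,r)$-edge with $r < \infty$. There are constants $C, \kappa > 0$, depending only on $K$, and an admissible $q$ with $|\nabla q| \leq 1$ and $|\nabla^2 q| \leq C/r$, such that
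\begin{equation}
D\big( x + tW(x), 2\kappa t \big) \subset \Omega_\gamma \quad \text{for all } x \in \overline{\Omega_\gamma}, \quad 0 < t \leq \kappa r.
\label{cone}\end{equation}
\end{lem}

\begin{proof}
Let $\rho = r/(5K)$, and for each integer $j$ let $e_j$ be the vector given by (b) at $s_0 = j\rho$. Fix a smooth nondecreasing function $\sigma$ with $\sigma(t) = \pm 1$ for $\pm t \geq 2$, and $\sigma' \geq 1/4$ on $[-1,1]$. Let $U$ be the union of the discs $D(\gamma(s), \rho)$. For $x \in D(\gamma(s), \rho)$, put
$$
f_j(x) = \begin{cases} \sigma\big( (x - \gamma(j\rho)) \cdot e_j / \rho \big) & \text{if } |s - j\rho| < 5K\rho, \\ \sgn(s - j\rho) & \text{if } |s - j\rho| \geq 3K\rho. \end{cases}
$$
By (b), the two formulae agree when both apply. By (a), two choices of $s$ for the same $x$ differ by less than $2K\rho$. So $f_j$ is a well defined smooth function on $U$. The sum
$$
q_0 = \rho \sum_j (f_j + \sgn j)
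$$
is locally finite, and on each disc at most $6K+1$ of its terms are nonconstant. Thus $|\nabla q_0| \leq C$ and $|\nabla^2 q_0| \leq C/\rho$. Every term is nondecreasing along $\gamma$, and a term with $|s - j\rho| \leq \rho$ gives $(q_0 \circ \gamma)'(s) \geq 1/(4K)$ almost everywhere.

By (a), the restriction of $q_0$ to $\Gamma$ is Lipschitz for the Euclidean distance. Extend it to a Lipschitz function on the plane, and mollify at scale $\rho$. The result $q_1$ has $|\nabla q_1| \leq C$ and $|\nabla^2 q_1| \leq C/\rho$, and $|q_1 - q_0| \leq C\rho$ on $U$. Let $\zeta$ be a cutoff at scale $\rho$, supported in $U$ and equal to $1$ near $\Gamma$. We take $q$ to be a small constant multiple of $\zeta q_0 + (1-\zeta) q_1$. It has the required derivative bounds. If $\nu$ is the unit normal pointing into $\Omega_\gamma$, then
$$
W \cdot \nu = \nabla q \cdot \gamma' \geq c_1 \quad \text{almost everywhere on } \Gamma,
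$$
where $c_1 > 0$ depends only on $K$.

Now let $\kappa \leq 1/2$ be small. If $\dist(x, \Gamma) > 2t$, then \eqref{cone} is clear. Otherwise, by (a) and (b), we can rotate coordinates so that $\Omega_\gamma = \{ y_2 > g(y_1) \}$ within distance $cr$ of $x$, where $|g'| \leq K$ and $c$ depends only on $K$. Let $|\xi - W(x)| < 2\kappa$. The points of the graph having the same abscissa as a point of the segment $[x, x + t\xi]$ lie within $C\kappa r$ of $x$. Near those points, $\xi \cdot \nu \geq c_1 - C\kappa > 0$ almost everywhere. Hence $y_2 - g(y_1)$ increases strictly along the segment, and $x + t\xi \in \Omega_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
We may assume that $r = 1/\ep$. Choose an open interval $\Lambda \supset I$ with closure in $(2n-1, 2n+1)$. Take $q$ and $\kappa$ from Lemma~\ref{coordinate}, and let $\delta = \delta_0$ be given by Lemma~\ref{current} for $\overline{\Lambda}$ and $\kappa$. Let $\ep$ be so small that $\delta \leq \kappa r$, that $3\ep \leq \kappa\delta$, and that \eqref{small} holds with $\delta_0$ in place of $\ep$.

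If $x \in \Omega$, there is $x' \in \overline{\Omega_\gamma}$ with $|x - x'| < \ep$, and then $|\Psi(x) - \Psi(x')| \leq 2\ep$. By \eqref{cone}, the points of $D(\Psi(x'), 2\kappa\delta - \ep)$ lie in $\Omega_\gamma$ at distance at least $\ep$ from $\Gamma$, so they lie in $\Omega$. This proves \eqref{step}. By Lemmas~\ref{current} and \ref{mourre}, $H$ is purely absolutely continuous in $\Lambda$, and $\Lambda$ either lies in the spectrum or misses it.

Suppose that the second alternative occurs for a sequence of data with $\ep_k \to 0$. By a rigid motion we arrange that $\gamma_k(0) = 0$, and that (b) holds at $s_0 = 0$ with $e = (1,0)$. In discs of radius $c r_k \to \infty$, the sets $\Omega_{\gamma_k}$ are then the regions above graphs through the origin, with slope at most $K$. Along a subsequence these graphs converge locally uniformly. After a gauge transformation,
$$
A_k(x) = (-x_2, x_1) \int_0^1 t \, (\curl A_k)(tx) \, dt,
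$$
which converges locally uniformly to $\frac12 (-x_2, x_1)$. Lemma~\ref{limit} now contradicts Theorem~\ref{graph}(i). So $\Lambda$ lies in the spectrum when $\ep$ is small enough.
\end{proof}

\section{Rough edges near the lowest Landau level}\label{sec:lowest}
We turn to Theorem~\ref{graph}(ii). Here $V = 0$ and $\curl A = 1$. After mollifying $g$, lowering it and increasing $h$, we may assume that $g$ is smooth with $|g''| \leq C$, and that
\begin{equation}
\{ d > h \} \subset \Omega \subset \{ d > 1 \}, \quad \text{where } d(x) = x_2 - g(x_1).
\label{sandwich}\end{equation}
Constants in this section depend only on $L$ and $h$, unless a subscript indicates otherwise.

Let $E = 1 + \tau$ with $0 < \tau \leq 1$. Let $u$ run through an $E$-sequence; we omit the index, and $o(1)$ refers to the limit along the sequence with all parameters fixed. Put $v = au$. By \eqref{ladder},
\begin{equation}
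\langle v, a\phi \rangle = \tau \langle u, \phi \rangle + o(1) \| \phi \| \quad \text{for } \phi \in \hh(\Omega).
\label{v-eqn}\end{equation}
The current can be written in terms of $v$. We have $(\pa_1 q - i\pa_2 q) a = \nabla q \cdot \pi + i W \cdot \pi$, and $\Real \int i (W \cdot \pi u) \overline{u} = \frac12 \int W \cdot \nabla |u|^2 = 0$ because $W$ is divergence free. Hence
\begin{equation}
J_q(u) = 2 \Real \int (\pa_1 q - i \pa_2 q) \, v \, \overline{u}.
\label{J-v}\end{equation}

The idea is as follows. If $q$ has a harmonic conjugate $w$, then \eqref{v-eqn} and \eqref{J-v} express $\frac12 J_q(u)$ as $\int w \, (\tau |u|^2 - |v|^2)$. For small $\tau$, the function $u$ lives far from the edge, while $v$ lives close to it. So we want a harmonic function which is negative near the edge and positive further in.

We use three large parameters $\ell \ll Y \ll M$, to be chosen in this order, with $\ell > 2h + 2$. Let $P$ be the bounded harmonic function on $\{ 0 < d < 4M \}$ which equals $0$ on the lower boundary and $1$ on the upper one. By the maximum principle, $P$ is nondecreasing in $x_2$. Harnack's inequality gives
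\begin{equation}
|\nabla P| \leq C P / d \quad \text{for } 0 < d \leq 3M.
\label{harnack}\end{equation}
The boundary H\"older and Carleson estimates for Lipschitz domains \cite{JK} give $\alpha > 0$ such that
\begin{equation}
P(x) \leq C \big( d(x)/d(x') \big)^\alpha P(x')
\label{holder}\end{equation}
whenever $x'$ is vertically above $x$ and $d(x') \leq 3M$. The same estimate for $1 - P$ at the upper boundary, together with Harnack's inequality, shows that $P \geq c$ on $\{ d = 3M \}$. So by \eqref{harnack} there is $C_0$ with
\begin{equation}
P \geq c M^{-C_0} \quad \text{for } 1 \leq d \leq 3M.
\label{poly}\end{equation}

On $\{ 0 < d < 2M \}$, define $p(x) = P(x_1, x_2 + Y)$. Then $P \leq p \leq 1$ and $|\nabla p| \leq Cp/Y$. By \eqref{harnack} there is $\beta \in (0, 1/2]$, independent of $Y$ and $M$, such that $P \geq 2\beta p$ where $d \geq Y$. Our harmonic weight is
$$
w = P - \beta p.
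$$
If $Y/\ell$ is large enough, then by \eqref{holder} it satisfies
\begin{equation}
-\beta p \leq w \leq p, \qquad w \geq \beta p \ \text{ for } d \geq Y, \qquad w \leq -\frac{\beta}{2} p \ \text{ for } d \leq \ell.
\label{weight}\end{equation}
Put
$$
N_u = \int_{d < M} p |u|^2, \qquad N_v = \int_{d < M} p |v|^2, \qquad \Err = \int_{d \geq M/2} \big( |u|^2 + |v|^2 \big).
$$
These make sense because $u$ and $v$ vanish where $d \leq 1$.

\begin{lem}\label{location}
If $M/Y$ is large enough, then
\begin{align}
\int_{\ell < d < M} p |v|^2 &\leq \frac{C}{\ell^2} N_v + C \tau^2 N_u + C \Err + o(1), \label{v-near} \\
\int_{d < Y} p |u|^2 &\leq \frac14 N_u + C_Y N_v, \label{u-far} \\
\Err &\leq C_{m, \tau} M^{-m} + o(1) \quad \text{for every } m. \label{tail}
\end{align}
\end{lem}

\begin{proof}
Let $\zeta$ be a smooth function of $d/M$, equal to $1$ for $d \leq M/2$ and to $0$ for $d \geq M$. Let $\chi$ be a smooth function of $d/\ell$, equal to $0$ for $d \leq \ell/2$ and to $1$ for $d \geq \ell$. We take both between $0$ and $1$. Then $\psi = \chi \zeta p^{1/2}$ is supported in $\Omega$, where $a^* v = \tau u + o(1)$ in $L^2$ by \eqref{v-eqn}. Since $a a^* \geq 2$ on the plane,
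$$
\sqrt{2} \, \| \psi v \| \leq \| a^* (\psi v) \| \leq \tau \| \psi u \| + \big\| \, |\nabla\psi| \, v \big\| + o(1).
$$
Now $|\nabla\psi| \leq C p^{1/2}/\ell$ where $d \leq M/2$, and $|\nabla\psi| \leq C$ everywhere. This gives \eqref{v-near}.

For \eqref{u-far}, let $Q \subset Q'$ be the discs of radii $(L+2)Y$ and $2(L+2)Y$ about a point of the graph of $g$. We claim that for each $\eta > 0$,
\begin{equation}
\int_Q |f|^2 \leq \eta \int_{Q'} |f|^2 + C_{\eta, Y} \int_{Q'} |af|^2
\label{local}\end{equation}
for all $f \in H^1(Q')$ vanishing below the graph. By a magnetic translation we may assume that the centre is the origin. It is then enough to prove \eqref{local} for all $f$ vanishing on the cone $\{ x_2 < -L|x_1| \}$. If it fails, there are such functions $f_k$, bounded in $L^2(Q')$, with $\| f_k \|_{L^2(Q)} = 1$ and $a f_k \to 0$ in $L^2(Q')$. Since $a$ is elliptic, a subsequence converges in $L^2_{\mathrm{loc}}(Q')$ to a nonzero solution of $af = 0$. Such a solution is a holomorphic function times a nonvanishing factor, so it cannot vanish on the cone. This proves \eqref{local}.

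Take the centres at $(jY, g(jY))$ for integers $j$. The discs $Q$ cover $\{ 0 < d < Y \}$, and the discs $Q'$ have bounded overlap and lie in $\{ d < M \}$. Since $|\nabla \log p| \leq C/Y$, the values of $p$ on each $Q' \cap \{ d > 0 \}$ agree up to a factor $C$. We multiply \eqref{local} for $f = u$ by one of these values, sum over $j$, and choose $\eta$ small. This gives \eqref{u-far}.

Finally, let $\mu(t) = \limsup \int_{d \geq t} (|u|^2 + |\pi u|^2)$. For $t \geq h+1$ and $s \geq 1$, let $\chi$ now be a smooth function of $d$ which rises from $0$ to $1$ on $[t, t+s]$, with $|\nabla\chi| + |\Delta\chi| \leq C/s$. On the whole plane we have $(\pi^2 - E)(\chi u) = [\pi^2, \chi] u + o(1)$, and $E$ is not a Landau level. Hence $\mu(t+s) \leq C_\tau s^{-2} \mu(t)$. Applying this $m$ times with $s = M/(4m)$ gives \eqref{tail} for $M \geq 4m$. For smaller $M$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}(ii)]
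The region $\{ 0 < d < 2M \}$ is simply connected, so it carries a function $\tilde q$ with $(-\pa_2 \tilde q, \pa_1 \tilde q) = \nabla w$. As $w$ is harmonic and $|w| \leq 1$, the first and second derivatives of $\tilde q$ are bounded by $C$ where $1/2 \leq d \leq M+1$. Let $\vartheta : \RR \to [1/2, M+1]$ be smooth, with $\vartheta(t) = t$ on $[1, M]$ and $|\vartheta'| + |\vartheta''| \leq C$. Then
$$
q(x) = \tilde q \big( x_1, \, g(x_1) + \vartheta(d(x)) \big)
$$
is admissible, with $|\nabla q| \leq C$, and it agrees with $\tilde q$ where $1 \leq d \leq M$.

We take $\phi = \zeta w u$ in \eqref{v-eqn}, with $\zeta$ as in the last proof. Here
$$
a\phi = \zeta w v + \zeta \, (\pa_1 q + i \pa_2 q) \, u + w \, (\pa_2 \zeta - i \pa_1 \zeta) \, u.
$$
Taking real parts and using \eqref{J-v}, we obtain
\begin{equation}
\frac12 J_q(u) = \tau \int_{d < M} w |u|^2 - \int_{d < M} w |v|^2 + O(\Err) + o(1).
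\label{identity}\end{equation}

We now choose the parameters. By \eqref{weight} and \eqref{v-near}, we can fix $\ell$ so large that
$$
\int_{d < M} w |v|^2 \leq -\frac{\beta}{2} N_v + 2 \int_{\ell < d < M} p |v|^2 \leq -\frac{\beta}{4} N_v + C\tau^2 N_u + C\Err + o(1).
$$
The constants involved do not depend on $Y$ or $M$. Next we fix $Y$ so that \eqref{weight} holds. By \eqref{weight} and \eqref{u-far},
$$
\int_{d < M} w |u|^2 \geq \beta N_u - 2\beta \int_{d < Y} p |u|^2 \geq \frac{\beta}{2} N_u - 2\beta C_Y N_v.
$$
Substituting into \eqref{identity}, we find
$$
\frac12 J_q(u) \geq \Big( \frac{\beta\tau}{2} - C\tau^2 \Big) N_u + \Big( \frac{\beta}{4} - 2\beta C_Y \tau \Big) N_v - C\Err - o(1).
$$
Choose $\tau_0 \leq 1$, depending only on $L$ and $h$, so that for $0 < \tau < \tau_0$ the first bracket is at least $\beta\tau/4$ and the second is nonnegative. By \eqref{poly}, $N_u \geq c M^{-C_0} (1 - \Err)$. So \eqref{tail}, with a fixed $m > C_0$, gives
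$$
\liminf J_q(u) \geq c \tau M^{-C_0} - C_\tau M^{-m}.
$$
This is positive if we take $M$ large, depending on $\tau$ but not on the sequence. Thus Lemma~\ref{mourre} applies to $\Lambda = (1, 1+\tau_0)$.

An eigenfunction with eigenvalue $1$ would satisfy $au = 0$ on the whole plane and vanish on an open set. So $1$ is not an eigenvalue, and $H$ is purely absolutely continuous in $[1, 1+\tau_0)$. On the other hand, $1$ is the bottom of the spectrum, because $\Omega$ contains arbitrarily large discs. It is therefore not isolated, and the spectrum meets $\Lambda$. By Lemma~\ref{mourre}, the spectrum contains $\Lambda$.
\end{proof}

\section{Further examples}
We close with some edges to which the results apply.

\

{\it Example 4 --- a layer of obstacles.} Let $F$ be any closed subset of the strip $\{ 0 \leq x_2 \leq h \}$, and let $\Omega = \{ x_2 > 0 \} \setminus F$. The set $F$ may be a fractal, a maze, or a sample of a random set, and $h$ may be many magnetic lengths. Theorem~\ref{graph}(ii) gives an interval at the bottom of the spectrum, independent of $F$, in which there is no singular spectrum. In particular, no random model of this kind is localized at the bottom of its spectrum.

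\

{\it Example 5 --- a spiral.} Identify $\RR^2$ with $\mathbb{C}$, and let $\Gamma$ be the image of the real axis under $z \mapsto z \exp\big( i \log(1 + |z|^2) \big)$. This map is bi-Lipschitz, and $\Gamma$ has bounded curvature, so $\Gamma$ is a $(K,r)$-edge for some $K$ and $r$. It winds around the origin infinitely often. Theorem~\ref{edge} applies for large $B$, and continues to apply after any change of the domain within distance $\ep B^{-1/2}$ of $\Gamma$.

\

{\it Example 6 --- the strip.} Let $\Omega = \{ 0 < x_2 < h \}$. The two sides carry current in opposite directions. A function $q$ satisfying \eqref{step} would have to increase with $x_1$ at a linear rate along the lower side, and decrease at a linear rate along the upper side. This is impossible when $\nabla q$ is bounded. The chord-arc condition (a) serves to exclude long stretches of this kind, and our method says nothing about them.

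\

The set in Example 3 is not connected. We have not determined whether a connected set as in Theorem~\ref{graph}(ii) can have singular spectrum at higher energies.

\end{document}
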